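\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PD}{\mathrm{PD}(1)}

\title{Separation probabilities for products of permutations\\ of arbitrary cycle types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic separation probabilities for a product of any number of independent uniformly random permutations of arbitrary prescribed cycle types. Outside two degenerate families, they depend on the cycle types only through one explicit number $\theta$, and the long cycles of the product follow the Poisson--Dirichlet law on a fraction $\theta$ of the elements. For instance, $1$ and $2$ lie in the same cycle with probability $\theta^2/2+o(1)$. For two factors we also determine the limits in the degenerate families.
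\end{abstract}

\section{Introduction}
Let $\pi$ and $\rho$ be independent, each uniform among the permutations of $\{1,\dots,n\}$ that fix $n/3$ elements and arrange the others in $3$-cycles. \emph{How likely is it that $1$ and $2$ lie in distinct cycles of $\pi\rho$?} We will see that this probability tends to $23/32$. For two random $n$-cycles the limit is $1/2$, by an exact formula of Stanley \cite{St}, and Bernardi, Du, Morales and Stanley \cite{BDMS} solved such problems whenever one factor is an $n$-cycle. In this paper we remove that hypothesis and treat all cycle types.

\medskip
The general problem was posed in \cite{BDMS}. Let $A=(A_1,\dots,A_k)$ be disjoint non-empty subsets of $\{1,\dots,n\}$, with sizes $\al=(\al_1,\dots,\al_k)$ and total size $m$. A permutation is \emph{$A$-separated} when each of its cycles meets at most one of the $A_i$. Let $\pi,\rho$ be independent and uniform of cycle types $\la,\mu$. The \emph{separation probability} $\sigma^\al_{\la,\mu}$ is the probability that $\pi\rho$ is $A$-separated. The main theorem of \cite{BDMS} is a generating function for these numbers when $\mu=(n)$. It implies that $\sigma^\al_{\la,(n)}/\prod_i\al_i!$ depends on $\al$ only through $m$ and $k$.

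\medskip
Our answer involves two quantities. Put $g_\la(x)=\frac1n\sum_i\la_ix^{\la_i-1}$, and define
\begin{equation}\label{eq:theta}
\theta=1-\xi\eta,\qquad\text{where $(\xi,\eta)$ is the least solution in $[0,1]^2$ of }\ \xi=g_\la(\eta),\ \ \eta=g_\mu(\xi).
\end{equation}
Next, let $s(\la)$ be the sum of the parts of $\la$ different from $1$, let $t(\la)$ be the sum of the parts different from $2$, and put
\[
D=D(\la,\mu)=\min\big(s(\la),\ s(\mu),\ t(\la)+t(\mu)\big).
\]
Thus $D$ is small only if one factor is close to the identity, or both are close to fixed-point-free involutions. We prove that for every fixed $\al$,
\begin{equation}\label{eq:main}
\sigma^\al_{\la,\mu}=\sum_{0\le\be_i\le\al_i}\frac{\theta^{|\be|}(1-\theta)^{m-|\be|}}{|\be|!}\prod_{i=1}^k\frac{\al_i!}{(\al_i-\be_i)!}+o(1)\qquad\text{as }D\to\infty,
\end{equation}
uniformly in $n$, $\la$ and $\mu$, where $|\be|=\sum_i\be_i$. In the opening example $\xi=\eta=1/2$, and \eqref{eq:main} gives $1-\theta^2/2=23/32$. The formula says that the long cycles of $\pi\rho$ follow the Poisson--Dirichlet law $\PD$, scaled by $\theta$. When $D$ stays bounded we compute the limits as well, and they are of a different kind. This determines all possible limits of $\sigma^\al_{\la,\mu}$. In particular,
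\begin{equation}\label{eq:iff}
\sigma^\al_{\la,\mu}\to\frac{\prod_i\al_i!}{m!}\ \text{ for all }\al\qquad\Longleftrightarrow\qquad D\to\infty\ \text{ and }\ \theta\to1.
\end{equation}
We also extend \eqref{eq:main} to products of any number of factors, bounded or not.

\medskip
The exact results obtained since \cite{BDMS} concern factors with a single non-trivial cycle: see F\'eray and Rattan \cite{FR}, B\'ona and Pittel \cite{BP}, Chen \cite{Ch} and, most recently, Desai \cite{De}. For various classes with few cycles of length $1$ and $2$, the product is known to be close in total variation to uniform on a coset of the alternating group \cite{Ga,LS,CP,TT}, which is stronger than \eqref{eq:main}. Budzinski, Curien and Petri \cite{BCP} obtained the limit $\PD$ when $\mu=2^{n/2}$ and $\la$ has $o(\sqrt n)$ parts $1$ and $o(n)$ parts $2$. In all these asymptotic results $\theta\to1$. A scaled Poisson--Dirichlet limit was found by Schramm \cite{Sc} for products of many transpositions, and by Berestycki and \c{S}eng\"ul \cite{BS} for many factors from one class with $s(\la)=o(n)$. Products of two involutions are studied in \cite{RV,Lu}.

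\medskip
Our proof rests on an exact symmetry that holds for all $\la$ and $\mu$. It comes from exchanging the tails of two paths, in the manner of \cite{GV}. To show that the symmetry applies with high probability, we combine a switching argument, a technique going back to \cite{McK}, with an exploration of faces like the peeling process of \cite{BCP}. Equation \eqref{eq:theta} is the bipartite form of the equation for the giant component of a random graph with given degrees \cite{MR}, where the special role of degree $2$ is also familiar \cite{JPRR}.

\medskip
\noindent{\bf Outline.} Section~\ref{sec:strategy} establishes the symmetry and applies it to what we call regular pairs. Section~\ref{sec:results} proves \eqref{eq:main} by reducing every case to a regular one. Section~\ref{sec:factors} allows more factors. Section~\ref{sec:degenerate} treats bounded $D$ and proves \eqref{eq:iff}. Section~\ref{sec:exact} gives an exact formula for all $\la,\mu$, and Section~\ref{sec:conclusion} contains some remarks.

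\medskip
\noindent{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and compose permutations from right to left. ``W.h.p.'' means with probability tending to $1$. The \emph{support} of a permutation is its set of non-fixed points. For a permutation $\om$ and a set $S$, the permutation $\om_S$ of $S$ is obtained by erasing all other elements from the cycles of $\om$. Then $(\om_S)_{S'}=\om_{S'}$ for $S'\subseteq S$, and
\begin{equation}\label{eq:erase}
(\gamma\om)_S=\gamma_S\,\om_S\qquad\text{if the support of $\gamma$ lies in $S$.}
\end{equation}
If the distribution of $\om$ is invariant under conjugation by permutations of $S$, then $\om_S$ is uniform given its cycle type. We take $A_1\cup\dots\cup A_k=[m]$, so that $\om$ is $A$-separated exactly when $\om_{[m]}$ preserves each $A_i$. We write $g_\om$, $s(\om)$, $t(\om)$ for the quantities attached to the cycle type of $\om$.

A \emph{law} is a power series $f$ with nonnegative coefficients and $f(1)\le1$. It describes a random variable in $\{0,1,\dots,\infty\}$, which is infinite with probability $1-f(1)$. For laws, convergence of coefficients is equivalent to pointwise, and to locally uniform, convergence on $[0,1)$. Every sequence of laws has a convergent subsequence. For a pair of laws $(f,g)$ we define $\xi,\eta,\theta$ by \eqref{eq:theta} with $(f,g)$ in place of $(g_\la,g_\mu)$. Thus $\xi$ and $\eta$ are the least fixed points of $f\circ g$ and $g\circ f$. We often use the bound $dx^{d-1}\le1/(1-x)$, valid for $d\ge1$ and $0\le x<1$.

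\section{Strategy}\label{sec:strategy}
In this section $\pi$ is a fixed permutation of type $\la$, and only $\rho$ is random. We study $\tau=(\pi\rho)_{[m]}$. We first show that $\tau$ acts uniformly on a certain set of ``exposed'' elements. We then bound the probability that an element is not exposed, and finally deduce the limit of $\tau$ under a regularity assumption.

\subsection{An exact symmetry}
Call the elements of $[n]$ \emph{black darts} and those of $[m]$ \emph{marks}, and take a disjoint set of $n$ \emph{white darts}. Let $\phi$ act as $\pi$ on the black darts, and as a fixed permutation of type $\mu$ on the white darts. Its cycles are the \emph{vertices}. Let $\iota$ be a uniformly random matching of black with white darts, viewed as an involution. We call $\iota x$ the \emph{partner} of $x$. The \emph{faces} are the cycles of $F=\phi\iota$. On black darts $F^2=\pi\rho$, where $\rho=\iota\phi\iota$ is uniform of type $\mu$. Hence $\tau=F_{[m]}$.

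\begin{definition}
The \emph{arc} of a mark $i$ is the sequence $i,Fi,F^2i,\dots$, stopped just before the next mark $\tau(i)$. A face is \emph{free} if it contains no mark. A mark is \emph{exposed} if its arc contains a black dart whose partner lies on a free face. We denote by $X$ the set of exposed marks.
\end{definition}

To \emph{switch} two black darts $b,b'$ is to exchange their partners $w=\iota b$ and $w'=\iota b'$. This replaces $F$ by
\begin{equation}\label{eq:switch}
F'=F\,(b\ b')(w\ w').
\end{equation}

\begin{proposition}\label{prop:symmetry}
For all $J\subseteq[m]$, all distinct $i,j\in J$ and all $\gamma\in\fS_m$,
\[
\PP(X=J,\ \tau=\gamma)=\PP\big(X=J,\ \tau=\gamma\,(i\ j)\big).
\]
\end{proposition}

\begin{proof}
Suppose $X=J$, and let $U$ be the union of the free faces. Let $b$ and $b'$ be the first black darts with partner in $U$ on the arcs of $i$ and $j$ respectively, and switch them. In \eqref{eq:switch} the factor $(w\ w')$ acts inside $U$. The factor $(b\ b')$ exchanges the part of the arc of $i$ after $b$ with the part of the arc of $j$ after $b'$. So $\tau$ becomes $\tau\,(i\ j)$, while $U$ is unchanged. The set of black darts outside $U$ with partner in $U$ is also unchanged. Therefore $X$, $b$ and $b'$ are the same after the switch, and we have defined an involution.
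\end{proof}

In particular, if we condition on all marks being exposed, the separation probability is exactly $\prod_i\al_i!/m!$.

\subsection{Marks that are not exposed}
The \emph{walk} from a dart $z$ visits $z,Fz,F^2z,\dots$, and reveals pairs of $\iota$ when it needs them. A dart is \emph{unmatched} if its partner has not been revealed. A \emph{step} is the act of revealing the partner of an unmatched current dart, and it has the color of that dart. The partner is uniform among the unmatched darts of the other color.

Let $M$ be the set of revealed pairs. For an unmatched dart $y$, the \emph{passage after $y$} is the sequence $\phi y,F\phi y,F^2\phi y,\dots$ up to and including its first unmatched dart, which we call $\psi y$. The passages are disjoint and determined by $M$, and $\psi$ is a permutation of the unmatched darts. Initially $\psi=\phi$. When $x$ is matched to $y$, the passage ending at $x$ is continued by the passage after $y$, and the passage ending at $y$ is continued by the passage after $x$. So $\psi$ is replaced by $\psi\,(x\ y)$ with $x$ and $y$ erased. It follows that all but at most $2|M|$ cycles of $\psi$ are vertices without matched darts.

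Suppose that some darts are declared \emph{targets}, and that a walk started from a target is at the unmatched dart $x$. The passage ending at $x$ then contains a target. The \emph{stack} is the list $x,\psi x,\dots,\psi^{j}x$, where $j\ge0$ is least such that the passage after $\psi^{j}x$ contains a target.

\begin{definition}\label{def:select}
Fix a mark $i$ and an integer $h\geq1$. Walk along the whole arc of $i$, starting with nothing revealed and with the marks as targets. Whenever a black step is about to be taken and the stack has more than $h$ darts, \emph{select} the current dart, and add its partner to the targets after the step. Let $b_1,b_2,\dots$ be the selected darts. Put $w_\ell=\iota b_\ell$ and $Z_\ell=[m]\cup\{w_1,\dots,w_\ell\}$, and let $B_\ell$ be the part of the arc from $i$ to $b_\ell$ inclusive.

A white dart $w'=F^jw_\ell$, with $j\ge1$, is \emph{$\ell$-admissible} if the set $C=\{Fw_\ell,\dots,F^jw_\ell\}$ is disjoint from $Z_\ell$ and $\iota w'\notin C\cup B_\ell$. Let $N_\ell$ be the number of such darts, with $N_\ell=0$ if $b_\ell$ does not exist.
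\end{definition}

\begin{proposition}\label{prop:count}
We have $\EE\big[\mathbf 1_{i\notin X}\sum_\ell N_\ell\big]\le2n$.
\end{proposition}

\begin{proof}
Take a matching $\iota$ with $i\notin X$, an index $\ell$, and an $\ell$-admissible dart $w'$. Put $b=b_\ell$, $w=w_\ell$ and $b'=\iota w'$. Let $\iota'$ be obtained by switching $b$ and $b'$. It suffices to show that each $\iota'$ arises from at most $2n$ triples $(\iota,\ell,w')$.

Since $b$ was unmatched when it was reached, $w\notin B_\ell$. The set $C$ is also disjoint from $B_\ell$, because it could only enter $B_\ell$ through the mark $i$. So $b$ is the only one of $b,b',w,w'$ in $B_\ell$, and the walk along the arc is the same for $\iota$ and $\iota'$ until it reaches $b$. Consequently $b_1,\dots,b_\ell$ are also the first $\ell$ selected darts for $\iota'$, and their partners are now $w_1,\dots,w_{\ell-1},w'$.

Multiplying $F$ by $(w\ w')$ splits off $C$ as a cycle, and leaves the rest of that face as one cycle. As $b,b'\notin C$, the set $C$ is a face of $F'$. It is free, and it contains $w'$ but none of $w_1,\dots,w_{\ell-1}$. Since $i\notin X$, these last darts lie on cycles of $F$ that contain marks. The same is true for $F\,(w\ w')$, because $C$ avoids $Z_\ell$. Multiplying by $(b\ b')$ merges two cycles or splits one in two. Hence at most one free face of $F'$ contains any of $w_1,\dots,w_{\ell-1}$.

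Now start from $\iota'$, and read the faces of the partners of its selected darts in order. The index $\ell$ is the first appearance of either the first or the second free face in this list, so it has at most two possible values. Given $\ell$, the dart $b'$ has at most $n$ possible values, and these data determine the triple.
\end{proof}

\subsection{Regular pairs}
A pair of laws $(f,g)$ is \emph{regular} if $f\ne1$, $g\ne1$ and $(f,g)\ne(x,x)$. We need an elementary fact about fixed points.

\begin{lemma}\label{lem:convex}
Let $H_n$ be continuous convex functions on $[0,1]$ with $H_n(0)\ge0\ge H_n(1)$, converging pointwise on $[0,1)$ to an analytic function $H\not\equiv0$. Let $z$ be the least zero of $H$ in $[0,1)$, or $z=1$ if there is none. Then $H<0$ on $(z,1)$, and the least zero of $H_n$ tends to $z$.
\end{lemma}

\begin{proof}
We have $H>0$ on $[0,z)$. For $z<x<1$, convexity gives $H_n(x)\le\frac{1-x}{1-z}H_n(z)$, so $H(x)\le0$. Equality would give $H$ an interior maximum on $[z,1)$, forcing $H\equiv0$. Finally, $\{H_n\le0\}$ is an interval that runs from the least zero of $H_n$ to $1$.
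\end{proof}

Let $(f,g)$ be regular. Both laws map $[0,1)$ into itself, so $\xi<1$ if and only if $\eta<1$. Neither $f\circ g$ nor $g\circ f$ is the identity, since that would give $f(0)=g(0)=0$, then $f,g\le x$, and then $f=g=x$. So Lemma~\ref{lem:convex} shows that $(\xi,\eta)$ depends continuously on the pair of laws at every regular pair.

\begin{proposition}\label{prop:regular}
Let $n\to\infty$ with $(g_\la,g_\mu)$ tending to a regular pair $(f,g)$, and let $\eta$ be the least fixed point of $g\circ f$. Suppose that the length of the cycle of $\pi$ containing the mark $i$ tends to $d_i\in\{1,2,\dots,\infty\}$, with $d_i<\infty$ if $\eta=1$. Suppose also that for each fixed $j$, eventually $\pi^j$ sends no mark to a different mark.

Let $J\subseteq[m]$ contain each $i$ independently with probability $1-\eta^{d_i}$. Then $\tau$ converges in distribution to the permutation that is uniform on $J$ and fixes the other marks.
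\end{proposition}

The proof occupies the remainder of this section. Its main ingredient is that a walk with a long stack runs for a time of order $n$.

\begin{lemma}\label{lem:long}
Assume $\eta<1$. There are $v\in(0,1)$ and $c>0$, depending only on $(f,g)$, with the following property. Fix integers $h,K,T\geq1$ and $\eps\in(0,c)$. Suppose that at most $T$ pairs have been revealed and that there are $K$ targets. Suppose that a walk started from a target has not met a target again, and has a stack of at least $h$ darts. Then, with conditional probability at least $1-v^h-\eps/c-o(1)$, it takes at least $c\eps n/K$ white steps before meeting a target.
\end{lemma}

\begin{proof}
Choose $v_\bullet\in(\eta,1)$. By Lemma~\ref{lem:convex}, $g(f(v_\bullet))<v_\bullet$. So we can choose $v_\circ<1$ with
\[
f(v_\bullet)<v_\circ\qquad\text{and}\qquad g(v_\circ)<v_\bullet.
\]
Put $v=\max(v_\bullet,v_\circ)$. Give weight $v_\bullet$ to black darts and $v_\circ$ to white darts. Let $V$ be the product of the weights on the stack, and set $V=1$ once a target has been met. Consider a black step from $x$, made while $|M|\le2cn$, and let $y$ be the partner revealed. There are two cases.

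Suppose first that no passage in the $\psi$-cycle of $y$ contains a target. Then $x$ is replaced on the stack by the other darts $\psi y,\dots,\psi^{-1}y$ of this cycle, and the walk meets a target exactly when the resulting list is empty. So $V$ is multiplied by $u(y)/v_\bullet$, where $u(y)$ is the product of the weights of these darts. Separating the untouched vertices from the other cycles of $\psi$, we get
\[
\sum_yu(y)\le n\,g_\mu(v_\circ)+\frac{2|M|}{1-v}\le(n-|M|)\,v_\bullet
\]
for $c$ small and $n$ large, where the sum is over the white darts $y$ of this first kind.

Otherwise, let $j\ge0$ be least such that the passage after $\psi^jy$ contains a target. The darts $\psi y,\dots,\psi^jy$ are different from $x$ and $y$, and they form the new stack; if $j=0$, a target is met. So the new value of $V$ is at most $v^j$. Each value of $j$ occurs for at most $K$ darts $y$.

Since $y$ is uniform among $n-|M|\ge n/2$ darts, the step increases $V$ by at most $2K/((1-v)n)$ in conditional expectation. White steps are symmetric. Hence a target is met within $\eps n/K$ steps with probability at most $v^h+2\eps/(1-v)$.

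It remains to count white steps. After a black step, the walk stops at a white dart if $\phi y\ne y$ and $\phi y$ is unmatched. This holds for at least $n(1-g_\mu(0))-2|M|$ choices of $y$, and $g(0)<1$. So, as long as no target is met, each pair of consecutive steps contains a white step with conditional probability bounded below. By Azuma's inequality, w.h.p.\ either a target is met or a fixed positive fraction of the $\eps n/K$ steps are white. The lemma follows on decreasing $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
\emph{The first steps.} Fix $T$, and walk along each arc for at most $T$ steps, with the marks as targets. For every fixed $R$, w.h.p.\ each partner $y$ revealed is at distance more than $R$, along the cycles of $\phi$, from the marks and from all darts matched earlier. Then either $y$ lies in a new unmarked vertex, whose other darts replace the current dart on the stack, or $y$ lies in a vertex of degree more than $R$ and the stack now begins with $\phi y,\dots,\phi^Ry$.

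Since $R$ is arbitrary, the colors at the front of the $m$ stacks converge jointly to independent processes on finite or infinite words. The $i$th word starts with $d_i$ black letters. At each step its first letter is deleted, and a random number of letters of the other color are put at the front. This number has law $g$ if the deleted letter is black, and law $f$ if it is white. This is the depth-first search of a two-type branching process, so the word eventually becomes empty with probability $\eta^{d_i}$.

Call $i$ \emph{alive} if its arc requires more than $T$ steps. If $i$ is not alive, then w.h.p.\ its word has become empty. In that case the walk has returned to $i$ after visiting every dart of every vertex it entered. Its face is then closed under $\iota$, so $\tau(i)=i$ and $i\notin X$. We claim that
\begin{equation}\label{eq:claim}
\lim_{T\to\infty}\limsup_{n\to\infty}\PP(i\text{ is alive and }i\notin X)=0.
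\end{equation}
Granting this, $X$ converges in distribution to $J$, and w.h.p.\ $\tau$ fixes every mark outside $X$. Proposition~\ref{prop:symmetry} then gives the result. The claim is clear if $\eta=1$, so assume $\eta<1$. Fix $h$, $L$ and $\eps\in(0,c)$, and select darts as in Definition~\ref{def:select}.

\medskip
\emph{Many darts are selected.} Both $f$ and $g$ give positive mass to $\{1,2,\dots,\infty\}$. At least one of them gives positive mass to $\{2,3,\dots,\infty\}$, since otherwise regularity would force extinction. So in any window of $2h+3$ steps, with conditional probability at least some $p(h)>0$, every step adds at least one letter and every second step adds at least two. In that event colors alternate, and some black step of the window is taken when the first $h+1$ letters were all added during the window. The passages between the corresponding darts contain no target, unless a dart has already been selected in this window. Either way, the window contains a selection.

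Let $G_\ell$ be the event that $b_\ell$ is selected within the first $T$ steps. We have shown that
\begin{equation}\label{eq:selected}
\lim_{T\to\infty}\limsup_{n\to\infty}\PP(i\text{ is alive and $G_L$ fails})=0.
\end{equation}

\emph{Many darts are admissible.} Let $\ell\le L$, and condition on the pairs revealed up to the selection of $b_\ell$, on the event $G_\ell$. W.h.p.\ $w_\ell$ is not among the next $h$ darts of the stack. Since $Fw_\ell=\phi b_\ell$, the walk from $w_\ell$ then follows the passage after $b_\ell$. It arrives, without meeting $Z_\ell$, at a dart whose stack for the targets $Z_\ell$ has at least $h$ darts. Every white step that this walk takes before meeting $Z_\ell$ is taken from an $\ell$-admissible dart. Indeed the partner revealed was unmatched, whereas $B_\ell$ and the earlier darts of the walk were matched. Lemma~\ref{lem:long} therefore gives
\[
\PP\Big(G_\ell\text{ and }N_\ell<\frac{c\eps n}{m+\ell}\Big)\le\delta+o(1),\qquad\text{where }\delta=v^h+\eps/c.
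\]
Put $\Lambda=\sum_{\ell=1}^L1/(m+\ell)$. If $G_L$ holds and $\sum_\ell N_\ell<c\eps n\Lambda/2$, then the indices $\ell\le L$ for which the event above occurs contribute more than half of $\Lambda$. By Markov's inequality this has probability at most $2\delta+o(1)$. Together with Proposition~\ref{prop:count}, this yields
\[
\PP(G_L\text{ and }i\notin X)\le2\delta+\frac{4}{c\eps\Lambda}+o(1).
\]
Choose $h$ large, then $\eps$ small, then $L$ large. With \eqref{eq:selected}, this proves \eqref{eq:claim}.
\end{proof}

\section{Main results}\label{sec:results}
From now on $\pi$ and $\rho$ are both random. Let $Q_m(\theta)$ be the following distribution on $\fS_m$: keep each element of $[m]$ independently with probability $\theta$, permute the kept elements uniformly, and fix the others.

\begin{theorem}\label{thm:main}
For all $m\geq1$ and $\eps>0$ there is $D_0$ with the following property. If $\la,\mu$ are partitions of $n$ with $D(\la,\mu)\ge D_0$, and $\theta$ is given by \eqref{eq:theta}, then the distribution of $(\pi\rho)_{[m]}$ is within total variation distance $\eps$ of $Q_m(\theta)$.
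\end{theorem}

Recall that $\PD$ is the limit distribution of the decreasing sequence of cycle lengths of a uniform permutation, divided by $n$. We use Kingman's continuity theorem \cite[Chapter~2]{Pi} in the following form. For conjugation-invariant random permutations $\om\in\fS_n$, the normalized cycle lengths converge in distribution, coordinatewise, if and only if $\om_{[m]}$ converges in distribution for every $m$, and the two limits determine each other. Under this correspondence the distributions $Q_m(\theta)$ go with $\theta\cdot\PD$.

\begin{corollary}\label{cor:PD}
Formula \eqref{eq:main} holds. If $D\to\infty$ and $\theta\to\theta_0$, then the cycle lengths of $\pi\rho$, divided by $n$, converge in distribution to $\theta_0\cdot\PD$.
\end{corollary}

\begin{proof}
If $\be_i$ elements of $A_i$ are kept, the resulting permutation preserves every $A_i$ with probability $\prod_i\be_i!/|\be|!$. Summing over the kept sets gives \eqref{eq:main}. The second statement follows from Kingman's theorem.
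\end{proof}

For instance, if neither factor has fixed points then $\theta=1$. The limit is then $\PD$ as soon as the number of elements in cycles of length at least $3$ of the two factors tends to infinity, however slowly.

To prove Theorem~\ref{thm:main}, we take a sequence with $D\to\infty$ and show that the distance tends to $0$ along a subsequence. So we may assume that $(g_\la,g_\mu)\to(f,g)$. We may also exchange $\la$ and $\mu$, since $\pi\rho$ and $\rho\pi$ have the same distribution. This leaves three cases. Proposition~\ref{prop:regular} holds along every deterministic sequence, so by Skorokhod's representation we can apply it conditionally to random data that converge in distribution.

\subsection{Case when $(f,g)$ is regular}\label{sub:regular}
Let $\bar\xi,\bar\eta$ be the values attached to $(f,g)$. By continuity, $\theta\to1-\bar\xi\bar\eta$. For fixed $j$, the probability that $\pi^j$ sends a mark to a different mark is $O(1/n)$. The lengths of the cycles of $\pi$ through the marks converge to independent variables $d_i$, where $d_i-1$ has law $f$. If $\bar\eta=1$ then $f(1)=\bar\xi=1$, so the $d_i$ are finite. Finally $\EE\,\bar\eta^{\,d_i}=\bar\eta f(\bar\eta)=\bar\xi\bar\eta$. Proposition~\ref{prop:regular} therefore gives the limit $Q_m(1-\bar\xi\bar\eta)$.

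\subsection{Case when $\pi$ fixes almost every element}\label{sub:small}
Suppose $f=1$, so that $s=s(\la)\to\infty$ and $p=s/n\to0$. Define laws $\tilde f_n,\tilde g_n$ by
\[
g_\la=1-p+p\tilde f_n,\qquad\tilde g_n(x)=g_\mu(1-p+px),
\]
and assume that they converge to $\tilde f,\tilde g$. Then $\tilde f(0)=0$. By Jensen's inequality $\tilde g_n(0)\ge\tilde g_n(1/2)^3$ for $p\le1/2$, so $\tilde g\ne x$. Hence either $\tilde g=1$ or $(\tilde f,\tilde g)$ is regular.

We have $\xi\ge1-p\to1$, and $\eta$ is the least fixed point of $g_\mu\circ g_\la=\tilde g_n\circ\tilde f_n$. If $\tilde g=1$, then $\eta\ge\tilde g_n(0)\to1$ and $\theta\to0$. Otherwise $\theta\to1-\tilde\eta$, where $\tilde\eta$ is the least fixed point of $\tilde g\circ\tilde f$.

W.h.p.\ $\pi$ fixes the marks, and we condition on such a $\pi$. Let $S$ be the union of $[m]$ and the support of $\pi$. By \eqref{eq:erase}, $\tau=(\pi_S\rho_S)_{[m]}$. Here $g_{\pi_S}\to\tilde f$, and $\rho_S$ is uniform given its cycle type. We claim that $g_{\rho_S}\to\tilde g$ in probability.

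To see this, regard $\rho$ as fixed and $S$ as a uniform subset of size $s+m$, and fix $x<1$. The mean of $g_{\rho_S}(x)$ is $\EE x^Y$, where $Y$ counts the other elements of $S$ on the cycle of a uniform element of $S$. Given the length $d$ of this cycle, $Y$ is hypergeometric. The value $\tilde g_n(x)$ is the same average with $Y$ binomial of parameters $d-1$ and $p$. Both variables are asymptotically Poisson of mean $dp$ when $dp$ is bounded, and both tend to infinity when $dp\to\infty$. So the mean tends to $\tilde g(x)$. Moreover, moving one element of $S$ changes $|S|\,g_{\rho_S}(x)$ by at most $2/(1-x)$. Revealing $S$ one element at a time, we find that the variance of $g_{\rho_S}(x)$ is $O(1/s)$. This proves the claim.

If $\tilde g=1$, then w.h.p.\ $\rho_S$ fixes the marks and $\tau$ is the identity, as required. Otherwise we apply Proposition~\ref{prop:regular} on the set $S$, with all $d_i=1$, and obtain the limit $Q_m(1-\tilde\eta)$.

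\subsection{Case when $\pi$ and $\rho$ are almost fixed-point-free involutions}\label{sub:involution}
Suppose $f=g=x$, so that $t=t(\la)+t(\mu)\to\infty$ and $t=o(n)$. Put
\[
a_n=\frac nt(g_\la-x)=\frac1t\sum_{\la_i\ne2}\la_i(x^{\la_i-1}-x),\qquad b_n=\frac nt(g_\mu-x).
\]
We may assume that $a_n\to a$ and $b_n\to b$ coefficientwise, and hence locally uniformly on $[0,1)$. The function $H=a+b$ has linear coefficient $-1$, so $H\not\equiv0$. Let $z$ be as in Lemma~\ref{lem:convex}. Since
\[
\frac nt(g_\la\circ g_\mu-x)=a_n\circ g_\mu+b_n\longrightarrow H,
\]
that lemma gives $\xi\to z$. Likewise $\eta\to z$, so $\theta\to1-z^2$.

We now remove most of the $2$-cycles. Fix a large integer $K$. W.h.p.\ the marks lie in distinct $2$-cycles of $\pi$, and we condition on such a $\pi$. Choose a union $S$ of cycles of $\pi$, of size $Kt$ or $Kt+1$, that contains the marks and all cycles of length different from $2$. Let $\pi'$ be the product of the $2$-cycles of $\pi$ outside $S$. By \eqref{eq:erase},
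\[
\tau=(\pi_S\,\rho')_{[m]},\qquad\text{where }\rho'=(\pi'\rho)_S.
\]
Again by \eqref{eq:erase}, $\rho'$ is obtained from $\rho$ by treating the transpositions $(y\ y')$ of $\pi'$ in turn: multiply by $(y\ y')$, then erase $y$ and $y'$. After each such operation, the current permutation is uniform given its cycle type $\nu$.

If $y$ or $y'$ lies in a $2$-cycle of the current permutation, the operation just removes a part $2$ from $\nu$. Call the operation \emph{critical} otherwise. A critical operation merges two parts or splits one, and reduces their total by $2$. It does not increase $t(\nu)$, and it changes $\sum_i\nu_i(x^{\nu_i-1}-x)$ by at most $5/(1-x)$. When $N$ elements remain, the next operation is critical with probability at most $t^2/N^2$. So the expected number of critical operations is at most $t^2/|S|\le t/K$. With probability at least $1-K^{-1/2}$, there are at most $tK^{-1/2}$ of them.

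Consider any sequence of such outcomes. Every limit point of $(g_{\pi_S},g_{\rho'})$ has the form
\[
f_K=x+\frac aK,\qquad g_K=x+\frac{b+e_K}{K},\qquad\text{with }|e_K(x)|\le\frac{5K^{-1/2}}{1-x}.
\]
However these limit points are chosen, $K(g_K\circ f_K-x)\to H$ on $[0,1)$ as $K\to\infty$. So $(f_K,g_K)$ is regular for large $K$, and by Lemma~\ref{lem:convex} the least fixed point $\eta_K$ of $g_K\circ f_K$ tends to $z$, uniformly over the choices. Proposition~\ref{prop:regular}, applied on $S$ with all $d_i=2$, gives the conditional limit $Q_m(1-\eta_K^2)$. Letting $K\to\infty$ shows that $\tau$ converges to $Q_m(1-z^2)$. This finishes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Adding more factors}\label{sec:factors}
Let $\pi_1,\dots,\pi_r$ be independent and uniform of cycle types $\la^1,\dots,\la^r$, where $r\ge2$. Write $g_j,s_j,t_j$ for $g_{\la^j},s(\la^j),t(\la^j)$. Class sums commute, so the order of the factors does not matter, and we assume $s_1\ge s_2\ge\cdots$. Let $(\xi_j)$ be the least solution in $[0,1]^r$ of $\xi_j=g_j\big(\prod_{l\ne j}\xi_l\big)$, and put
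\[
\theta=1-\prod_{j=1}^r\xi_j,\qquad D=\min\Big(n,\ \sum_{j\ge2}s_j,\ t_1+t_2+\sum_{j\ge3}s_j\Big).
\]
For $r=2$ these are the earlier definitions.

\begin{theorem}\label{thm:factors}
With these definitions, Theorem~\ref{thm:main} and Corollary~\ref{cor:PD} hold for $\pi_1\cdots\pi_r$, and $D_0$ does not depend on $r$.
\end{theorem}

For instance, for $\lfloor cn/2\rfloor$ transpositions $\theta$ tends to the largest root of $1-\theta=e^{-c\theta}$, and we recover the Poisson--Dirichlet limit of Schramm \cite{Sc}.

We will group the factors into two products and apply Theorem~\ref{thm:main}. For $J\subseteq[r]$, build a random tree of cycles as follows. Start from a root point. Through every point, and for every color $j\in J$ not yet present at that point, add a cycle of color $j$ whose number of new points has law $g_j$. Let $G_J$ be the law of the number of non-root points. For $J=[r]$ the tree is finite with probability $\prod_j\xi_j$. Grouping its cycles into maximal connected clusters with colors in $J$, or in the complement $J^c$, turns it into the two-color tree with laws $G_J$ and $G_{J^c}$. Hence $\theta$ is the value attached to the pair $(G_J,G_{J^c})$.

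\begin{lemma}\label{lem:tree}
Let $P=\prod_{j\in J}\pi_j$ and $\Sigma=\sum_{j\in J}s_j-\max_{j\in J}s_j$, and fix $x\in[0,1)$. If $\sum_{j\in J}s_j\le Kn$, then
\[
\EE\,|g_P(x)-G_J(x)|=O\big(\sqrt{1+\Sigma}\,/\,n\big),
\]
with a constant depending only on $x$ and $K$. Without any assumption on the supports, $g_P(x)-G_J(x)\to0$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Realize $\pi_j$ as a fixed permutation of $n$ \emph{slots} of color $j$, transported to $[n]$ by a uniform bijection.

We first bound the variance. By conjugation invariance we may fix a factor of largest support. Reveal, one at a time, the positions of the $\Sigma$ non-fixed slots of the other factors. Two outcomes for one position can be coupled so that one factor changes by conjugation by a transposition. This multiplies $P$ by at most two transpositions, and changes $ng_P(x)$ by at most $6/(1-x)$. So $ng_P(x)$ has variance $O(\Sigma)$.

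The mean of $g_P(x)$ is $\EE x^{|C|-1}$, where $C$ is the cycle of $P$ through $1$. Follow the element $1$ through $L\le n/4$ applications of $P$. To apply $\pi_j$ to a point, draw its slot of color $j$ if this is unknown, move to the next slot, and draw the point there if it is unknown. The same procedure explores the tree if slots are drawn independently, each on a new copy of its cycle, and all drawn points are new. A product of cycles that form a finite tree is a single cycle. So the trajectory in the tree first returns to the root after as many rounds as the tree has points, and never returns if the tree is infinite.

We couple the two procedures. Each color needs at most $L$ draws of slots, and we take these from $L$ independent uniform slots, redrawing in the finite model when a slot has already been used. The coupling can fail in three ways.
\begin{itemize}
\item Two non-fixed slots drawn for a color $j$ are within distance $2L$ on a cycle. This has probability $O(L^3s_j/n^2)$.
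\item A used fixed slot of color $j$ is drawn, and the redrawn slot is not fixed. This has probability $O(L^2s_j/n^2)$.
\item A drawn point has been seen before. Let $Y$ be the number of colors whose $L$ independent slots are not all fixed. It is a sum of independent indicators with $\EE Y\le LK$, and at most $1+LY$ points are seen. So this has probability $O\big(\EE(1+LY)^2/n\big)=O(L^4/n)$.
\end{itemize}
Hence $\PP(|C|=L)$ differs from the coefficient of $x^{L-1}$ in $G_J$ by $O(L^4/n)$. This bound is trivial for $L>n/4$. Summing over $L$ gives $\EE g_P(x)=G_J(x)+O(1/n)$, and the first statement follows.

For the second statement we may assume $\sum_Js_j/n\to\infty$. In general
\begin{equation}\label{eq:Gbound}
G_J(x)\le\prod_{j\in J}g_j(x)\le\exp\Big(-(1-x)\sum_{j\in J}s_j/n\Big),
\end{equation}
so $G_J(x)\to0$. Write $P=P_1P_2$, where the supports of the factors of $P_1$ have total size between $Kn$ and $(K+1)n$. Apply the first statement and \eqref{eq:Gbound} to the two factors $P_1,P_2$, given their types, and then to the factors of $P_1$. This gives $g_P(x)\le g_{P_1}(x)+o(1)\le e^{-(1-x)K}+o(1)$ in probability, and $K$ is arbitrary.
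\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
We argue along subsequences with $D\to\infty$. If $\sum_js_j=o(n)$, then w.h.p.\ the product fixes the marks, and $\theta\le\sum_js_j/n\to0$. Otherwise we choose $J$, and let $P$ and $R$ be the products of the factors in $J$ and in $J^c$. By Theorem~\ref{thm:main}, applied given the types of $P$ and $R$, it suffices to show two things, both in probability: $D(P,R)\to\infty$, and the values of $\theta$ for $(g_P,g_R)$ and $(G_J,G_{J^c})$ have the same limit. Note that the computations of $\lim\theta$ in Sections~\ref{sub:regular}--\ref{sub:involution} are valid for arbitrary laws. In them, $p$ is the mass of the first law away from $0$, and $t/n$ is the total mass of the two laws away from $1$.

Suppose first that $s=\sum_{j\ge2}s_j=o(n)$, while $s_1/n$ is bounded below. Take $J=\{1\}$, so that $g_P=G_J$. We have $1-G_{J^c}(0)\sim s/n$, and Lemma~\ref{lem:tree} gives $g_R(x)-G_{J^c}(x)=o(s/n)$ for each $x<1$. Hence $s(R)\sim s\to\infty$ and $D(P,R)\to\infty$. With $R$ in the role of $\pi$, both pairs have the same limits $\tilde f,\tilde g$ in Section~\ref{sub:small}.

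Suppose next that $t=t_1+t_2+\sum_{j\ge3}s_j=o(n)$. Take $J=\{1\}$ again. The linear coefficient of $G_{J^c}$ is
\[
1-\frac1n\Big(t_2+2\sum_{j\ge3}s_j\Big)+O(t^2/n^2).
\]
Also $t(R)\le2t$, because a $2$-cycle of $\pi_2$ that avoids the supports of $\pi_3,\dots,\pi_r$ is a cycle of $R$. So the coefficients of $\frac nt(g_R-G_{J^c})$ are bounded. By Lemma~\ref{lem:tree} this series tends to $0$ on $[0,1)$, hence coefficientwise. Therefore $t(P)+t(R)\ge(1-o(1))t$, so $D(P,R)\to\infty$, and both pairs have the same limits $a,b$ in Section~\ref{sub:involution}.

In the remaining case, $s$ and $t$ are both at least $cn$ for some $c>0$. Let $J$ be the shortest initial segment of $[r]$ with $\sum_Js_j\ge cn/3$. Then $\sum_{J^c}s_j\ge cn/3$ too. Let $(f,g)$ be the limit of $(G_J,G_{J^c})$. By \eqref{eq:Gbound}, neither law equals $1$. If $f=x$, then w.h.p.\ the root lies in exactly one non-trivial cycle with color in $J$, and this cycle has length $2$. The colors are independent, so one $j\in J$ has $t_j=o(n)$, and the other supports in $J$ have total size $o(n)$. If also $g=x$, this gives $t=o(n)$, a contradiction. So $(f,g)$ is regular. By Lemma~\ref{lem:tree} it is also the limit of $(g_P,g_R)$, which gives both required properties.
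\end{proof}

\section{The two degenerate families}\label{sec:degenerate}
We return to two factors, and let $n\to\infty$ with $D$ bounded. After passing to a subsequence and possibly exchanging $\la$ and $\mu$, we are in one of the two cases below.

\begin{theorem}\label{thm:degenerate}
(a) Suppose that $\la$ consists of a fixed partition $\la^\circ$ of $s$ together with parts $1$, and that $\mu_j/n\to x_j$ for every $j$. Let $\pi^\circ\in\fS_{m+s}$ fix the marks and have type $\la^\circ$ on the other elements. Place each element of $[m+s]$ independently at a uniform position on the $j$th of a sequence of oriented circles with probability $x_j$, and on a circle of its own with probability $1-\sum_jx_j$. Let $\rho^\circ$ be the permutation given by the cyclic orders. Then $\tau$ converges in distribution to $(\pi^\circ\rho^\circ)_{[m]}$.

(b) Suppose that $\la$ and $\mu$ consist of fixed partitions $\la^\circ$ and $\mu^\circ$, without parts $2$, together with parts $2$. Let $\phi^\circ$ be a permutation of type $\la^\circ\cup\mu^\circ\cup2^m$ with the marks in distinct $2$-cycles, and let $\iota^\circ$ be a uniform fixed-point-free involution of the same set. Then $\tau$ converges in distribution to $(\phi^\circ\iota^\circ)_{[m]}$.

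In neither case do the normalized cycle lengths of $\pi\rho$ converge to a multiple of $\PD$, except in case (a) with all $x_j=0$, where they tend to $0$.
\end{theorem}

\begin{proof}
(a) As in Section~\ref{sub:small}, w.h.p.\ $\tau=(\pi_S\rho_S)_{[m]}$ with $|S|=m+s$, and $\rho_S$ converges to $\rho^\circ$. Multiplication by $\pi$ replaces at most $s$ cycles of $\rho$ by at most $s$ cycles with the same union. So the limit of the normalized cycle lengths vanishes exactly when all $x_j$ do, and it has at most $s$ positive terms outside $\{x_1,x_2,\dots\}$. A non-zero multiple of $\PD$ almost surely has infinitely many such terms.

(b) Condition on a permutation $\pi$ with the marks in distinct $2$-cycles, and use the darts of Section~\ref{sec:strategy}. Let $Y$ be the set of darts of the vertices that carry a mark or have degree different from $2$. Then $\phi_Y$ is a copy of $\phi^\circ$, and $|Y|$ is even. The other vertices have degree $2$, so the darts of $Y$ are joined in pairs by paths through them. This defines an involution $\iota^\circ$ of $Y$ with $F_Y=\phi_Y\iota^\circ$. We must show that $\iota^\circ$ is asymptotically uniform.

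Reveal the paths one at a time. Along a path the steps alternate in color. A step made with $N$ unmatched darts of each color ends the path at any given unmatched dart of $Y$ of the other color with probability $1/N$. So two consecutive steps end the path with probability of exact order $1/N$. It follows that, with probability tending to $1$ as $\delta\to0$, every path has length at least $\delta n$ and at least $\delta n$ darts remain unmatched at the end.

Let $u_N$ be $1/N$ times the probability that the current path reaches the step with $N$ unmatched darts of each color. The probability that it ends at a given dart is the sum of the $u_N$ over one parity class of $N$. Since $u_{N-1}/u_N=1+O(1/N)$, the two sums are asymptotically equal. So each path ends at an asymptotically uniform dart, as required.

In particular, take $m=1$. With probability bounded below, the two darts of the marked vertex are joined by a path of length of order $n$. This component is a polygon, and its two faces give two cycles of $\pi\rho$ of the same length, of order $n$. The terms of $\PD$ are almost surely distinct, so the limit is not a multiple of $\PD$.
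\end{proof}

We can now prove \eqref{eq:iff}. The implication from right to left is \eqref{eq:main}. Conversely, the numbers $\sigma^\al_{\la,\mu}$ with $|\al|=m$ determine the distribution of $\tau$, by M\"obius inversion over set partitions of $[m]$. So the left side of \eqref{eq:iff} makes $\tau$ asymptotically uniform for every $m$, and the normalized cycle lengths converge to $\PD$. Theorem~\ref{thm:degenerate} then forces $D\to\infty$, and $\sigma^{(1,1)}_{\la,\mu}=1-\theta^2/2+o(1)$ forces $\theta\to1$.

\section{An exact formula for all cycle types}\label{sec:exact}
The generating function of \cite{BDMS} also records the number $e$ of cycles of $\pi\rho$ that avoid $[m]$. For completeness we evaluate it for arbitrary $\mu$. Unlike the results above, this is a short consequence of classical identities. Let $\chi^\nu$ be the irreducible characters of $\fS_n$, let $K_{\kappa\al}$ be the Kostka numbers, let $\dim$ count standard tableaux, and let $c(u)$ be the content of a cell $u$.

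\begin{proposition}\label{prop:exact}
For all $\la,\mu$ and $\al$,
\[
\EE\big[q^{e}\,\mathbf 1_{\pi\rho\text{ is $A$-separated}}\big]=\frac{\prod_i\al_i!}{n!}\sum_{\kappa\vdash m}K_{\kappa\al}\sum_{\nu\vdash n,\ \nu\supseteq\kappa}\chi^\nu(\la)\chi^\nu(\mu)\,\frac{\dim\nu/\kappa}{\dim\nu}\prod_{u\in\nu/\kappa}(q+c(u)).
\]
Setting $q=1$ gives $\sigma^\al_{\la,\mu}$.
\end{proposition}

\begin{proof}
Both sides are polynomials in $q$, so let $q\ge n$ be an integer. For $\om\in\fS_n$, the sum of $q^e$ over the tuples $A$ of sizes $\al$ for which $\om$ is $A$-separated is the coefficient of $y_1^{\al_1}\cdots y_k^{\al_k}$ in
\[
\prod_{C\text{ cycle of }\om}\ \sum_{i=1}^q(1+y_i)^{|C|}=\sum_{\nu\vdash n}\chi^\nu(\om)\,s_\nu(1+y_1,\dots,1+y_q).
\]
The binomial formula for Schur functions (\cite[I.3, Example~10]{Ma}, \cite{OO}) states that
\[
s_\nu(1+y_1,\dots,1+y_q)=\sum_{\kappa\subseteq\nu}\frac{\dim\nu/\kappa}{|\nu/\kappa|!}\prod_{u\in\nu/\kappa}(q+c(u))\ s_\kappa(y_1,\dots,y_q).
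\]
Now use $\EE\chi^\nu(\pi\rho)=\chi^\nu(\la)\chi^\nu(\mu)/\dim\nu$, extract the coefficient, and divide by the number $n!/\big((n-m)!\prod_i\al_i!\big)$ of tuples $A$.
\end{proof}

For $\mu=(n)$ only hooks $\nu$ contribute, hence only hooks $\kappa=(m-j,1^j)$. For these $K_{\kappa\al}=\binom{k-1}{j}$, which recovers the symmetry theorem of \cite{BDMS}.

\section{Concluding remarks: strong separation and symmetry}\label{sec:conclusion}
A permutation is \emph{strongly} $A$-separated if it is $A$-separated and each $A_i$ lies in a single cycle. If $k_1$ of the parts of $\al$ equal $1$, Theorems~\ref{thm:main} and~\ref{thm:factors} show that this event has probability
\[
\prod_{i=1}^k(\al_i-1)!\ \sum_{j=0}^{k_1}\binom{k_1}{j}\frac{(1-\theta)^j\theta^{m-j}}{(m-j)!}+o(1)\qquad\text{as }D\to\infty.
\]

Formula \eqref{eq:main} also shows how far the symmetry of \cite{BDMS} extends. It holds in the limit when $\theta\to1$. It fails in the limit when $\theta$ stays away from $1$, because
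\[
\frac{\sigma^{(2,2)}_{\la,\mu}}{2!\,2!}-\frac{\sigma^{(3,1)}_{\la,\mu}}{3!\,1!}=\frac{\theta^2(1-\theta)^2}{4}+\frac{\theta(1-\theta)^3}{3}+\frac{(1-\theta)^4}{12}+o(1).
\]

Our proof proceeds by compactness and gives no rate for the error term in \eqref{eq:main}. Finding its order in terms of $D$ remains open. We have also described the limits for bounded $D$ only in the case of two factors.

\end{document}
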